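\documentclass[english]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}_{\geq 0}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the number of alternatives needed to replace a Condorcet winner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
When $2k-1$ voters rank a large number $n$ of alternatives independently and uniformly at random, there is typically no Condorcet winner. The natural substitute is a dominating set: a list of alternatives such that every other alternative loses a majority vote against some alternative on the list. We prove that the smallest dominating set typically has size $\Theta(k^{2/3})$. This is polynomially smaller than in the worst case, and also than the known results for lists of constant size suggest. The exponent comes from discrepancy theory, which we show to govern the problem from both sides. We also determine how the size changes when the required majority is lowered, or raised by up to order $\sqrt{k}$ votes. Finally, in the opposite regime, where the number of voters tends to infinity first, we show that the smallest dominating set has size $(\kappa+o(1))\sqrt{\ln n}$ for an explicit constant $\kappa\approx 0.787$.
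\end{abstract}

\section{Introduction}

A book club with $2k-1$ members wants to choose its next book from a catalogue of $n$ titles. Most likely, whichever title is suggested, a majority would rather read some other one. So the club settles for drawing up a shortlist. It would like to be able to answer any member who proposes a title that is not on the list, by pointing to a title on the list which a majority likes better. How long does the shortlist have to be?

Formally, consider $2k-1$ voters, each with a ranking of the same $n$ alternatives. We say that $A$ \emph{beats} $B$ if at least $k$ voters prefer $A$ to $B$. A set $D$ of alternatives is \emph{dominating} if every alternative outside $D$ is beaten by some member of $D$. We write $\gamma$ for the minimum size of a dominating set. Thus $\gamma=1$ if and only if there is a Condorcet winner. Throughout, the rankings are independent and uniformly random, which is known as an \emph{impartial culture}.

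For fixed $k\geq 2$, May \cite{may} showed that $\PP(\gamma=1)\to 0$ as $n\to\infty$, and Sauermann \cite{sauermann} showed that this probability is asymptotic to a constant times $n^{-(k-1)/k}$. On the other hand, $\gamma$ does not grow with $n$. Alon, Brightwell, Kierstead, Kostochka and Winkler \cite{alon} proved that $\gamma=O(k\ln k)$ for arbitrary rankings, and they constructed rankings with $\gamma=\Omega(k/\ln k)$. See \cite{ai-yi,bct,crw-upper,crw-lower} for recent work on this worst-case problem and its approximate version.

The closest earlier work on the typical case is by Lin, Qin, Wang and Xia \cite{lin}. They fix the length $t$ of the shortlist, take a large number of voters, and then let $n\to\infty$. They show that the largest share of the voters by which every outside alternative can be defeated is $\frac12-\frac1{2t}$. Hence the typical value of $\gamma$ is unbounded as a function of $k$. Their formula falls short of one half by less than a single vote only when $t$ is of order $k$, so one might expect $\gamma$ to be linear in $k$. Our first result shows that it is not.

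\begin{theorem}\label{thm-main}
There are absolute constants $0<c<C$ such that the following holds. Consider $2k-1$ voters with independent uniformly random rankings of $n$ alternatives, where $k$ is fixed or, more generally, $2k-1\leq (\ln n)^{1/3}$. Then, with probability tending to $1$ as $n\to\infty$,
\[c\cdot k^{2/3}\leq \gamma\leq C\cdot k^{2/3}.\]
\end{theorem}

The exponent is explained by a more general statement. For any number $m$ of voters, call $D$ \emph{$r$-dominating} if for every $B\notin D$ there is some $A\in D$ which at least $r$ voters prefer to $B$.

\begin{theorem}\label{thm-margin}
There are absolute constants $c_0,C_0>0$ such that the following holds. Consider $m\leq(\ln n)^{1/3}$ voters with independent uniformly random rankings of $n$ alternatives. With probability tending to $1$ as $n\to\infty$, we have for all $r,t\in\{1,\dots,m\}$:
\begin{itemize}
\item[(a)] If $r\geq \frac m2-\frac{m}{2t}+C_0\sqrt t$, there is no $r$-dominating set of size at most $t$.
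\item[(b)] If $r\leq \frac m2-C_0\cdot \frac{m}{t}+c_0\sqrt t$, there is an $r$-dominating set of size at most $t$.
\end{itemize}
\end{theorem}

The term of order $m/t$ is the one found in \cite{lin}. The term of order $\sqrt t$ is a rounding error, as in Spencer's theorem \cite{spencer}. Part (a) shows that it is never larger than this, and the main difficulty is to show in part (b) that the shortlist can force an error this large. The two terms are comparable when $t$ is of order $m^{2/3}$. For large $m$ and $r=m/2+d\geq 1$, Theorem \ref{thm-margin} says that the smallest $r$-dominating set has size of order
\[\frac{m}{|d|}\ \text{ for } d\leq -m^{1/3},\qquad m^{2/3}\ \text{ for } |d|\leq m^{1/3},\qquad d^2\ \text{ for } m^{1/3}\leq d\leq c'\sqrt m,\]
where $c'>0$ is an absolute constant. In particular, supermajorities can be reached as well.

Our proof goes through the classical game in which $m$ people divide a dollar by majority vote. For large odd $m$, Propositions \ref{prop-challenger} and \ref{prop-construction} below show that $\Theta(m^{2/3})$ proposed divisions are necessary and sufficient to ensure that every division loses against one of them.

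The more traditional regime for the impartial culture has many voters and comparatively few alternatives. There we can find the leading constant. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm-many-voters}
Let
\[\kappa=\sqrt2\cdot \max_{z>0}\frac{z}{-\ln\Phi(-z)}\approx 0.787.\]
For $2k-1$ voters with independent uniformly random rankings of $n$ alternatives, and for any $\eps>0$,
\[\lim_{n\to\infty}\lim_{k\to\infty}\PP\left(\left|\frac{\gamma}{\sqrt{\ln n}}-\kappa\right|>\eps\right)=0.\]
\end{theorem}

For comparison, if all pairwise contests were decided by independent coin tosses, the answer would be $(1+o(1))\log_2 n$, see \cite{erdos}.

There is also a weaker substitute for a Condorcet winner, due to Elkind, Lang and Saffidine \cite{els}. A set is \emph{Condorcet winning} if no alternative is preferred to all of its members by a majority of the voters. Such a set of size at most five always exists \cite{snl}. For random rankings and sets of size two, a simple majority lies exactly at the threshold determined in \cite{lin}, and this boundary case is not covered there. A small refinement of their construction settles it, in sharp contrast with Theorem \ref{thm-main}.

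\begin{proposition}\label{prop-pair}
For any fixed $k\geq 2$, an impartial culture with $2k-1$ voters has a Condorcet winning set of size at most two with probability tending to $1$ as $n\to\infty$.
\end{proposition}

Several questions remain open. We do not determine the leading constant in Theorem \ref{thm-main}, and the constants from our proof are very poor. Theorems \ref{thm-main} and \ref{thm-many-voters} suggest that $\gamma$ is roughly $\min(\sqrt{\ln n},k^{2/3})$ for all $k$ and $n$, but we do not prove this in the range between them. We also do not settle whether five is optimal for Condorcet winning sets in the worst case.

\textit{Notation and Organization.} We write $[m]=\{1,\dots,m\}$. For $y,u\in\R^m$, let $|u|=u_1+\dots+u_m$, and let
\[w(y,u)=\#\{i\in[m]: y_i\geq u_i\}.\]
An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

Theorems \ref{thm-main} and \ref{thm-margin} and Proposition \ref{prop-pair} are deduced in Section \ref{sect-many-alternatives} from two deterministic propositions. Theorem \ref{thm-many-voters} is proved in Section \ref{sect-many-voters}. The two propositions, which are the core of the paper, are proved in Section \ref{sect-technical}.

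\section{Dominating sets for a large number of alternatives}
\label{sect-many-alternatives}

As in \cite{sauermann}, we generate the rankings from independent uniformly random numbers $x_i(A)\in[0,1]$, one for each voter $i\in[m]$ and each alternative $A$, where smaller numbers are preferred. It is convenient to put
\[u_i(A)=-\frac{\ln x_i(A)}{\ln n}\qquad\text{and}\qquad u(A)=(u_1(A),\dots,u_m(A))\in\R^m.\]
Then voter $i$ prefers $A$ to $B$ if and only if $u_i(A)>u_i(B)$, and $\PP(u_i(A)>a)=n^{-a}$ for all $a\geq 0$. The following lemma says that the available alternatives are essentially the ways of dividing one unit among the voters.

\begin{lemma}\label{lem-budget}
Let $m\leq(\ln n)^{1/3}$, and let $\eps=1/(4m)$ or let $\eps\in(0,1)$ be fixed. Then the following hold with high probability.
\begin{itemize}
\item[(i)] Every alternative $A$ satisfies $|u(A)|\leq 1+\eps$.
\item[(ii)] For every $y\in\R^m$ with $|y|\leq 1-\eps$, some alternative $A$ satisfies $u_i(A)>y_i$ for all $i\in[m]$.
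\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda=1-\eps/3$, so that $\lambda(1+\eps)\geq 1+\eps/3$. We have $\EE[n^{\lambda|u(A)|}]=(1-\lambda)^{-m}$. By Markov's inequality and a union bound, (i) fails with probability at most $(3/\eps)^m\cdot n^{-\eps/3}$.

For (ii), round the coordinates of $y$ up to multiples of $\eps/(2m)$. This gives one of at most $(2m/\eps+1)^m$ vectors $z$ with $|z|\leq 1-\eps/2$. A given alternative exceeds $z$ in all coordinates with probability $n^{-|z|}\geq n^{-1+\eps/2}$. So (ii) fails with probability at most $(2m/\eps+1)^m\cdot\exp(-n^{\eps/2})$. Under our assumptions both bounds tend to zero.
\end{proof}

Theorem \ref{thm-margin} is thereby reduced to the next two statements, whose proofs we postpone to Section \ref{sect-technical}. The first one finds a challenger to any given shortlist.

\begin{proposition}\label{prop-challenger}
There is an absolute constant $C_1$ with the following property. For any $b>0$ and any $u^1,\dots,u^t\in\R^m$ with $|u^j|\leq b$ for all $j$, there is some $y\in\R^m$ with $|y|\leq(1-1/m)\cdot b$ and
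\[w(y,u^j)\geq \frac m2+\frac m{2t}-C_1\sqrt t\qquad\text{for all }j\in[t].\]
\end{proposition}

The second one constructs a shortlist against which no challenger does much better.

\begin{proposition}\label{prop-construction}
There are absolute constants $t_0$ and $c_1>0$ with the following property. For any $t_0\leq t\leq m$ there is a set $U\subseteq\R^m$ of at most $t$ vectors, each with $|u|\leq 1-1/(4m)$, such that
\[\min_{u\in U}w(y,u)\leq \frac m2+\frac{4m}{t}-c_1\sqrt t\]
for every $y\in\R^m$ with $|y|\leq 1+1/(4m)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-margin}]
Let $C_0=\max(C_1+1,4,t_0)$ and $c_0=\min(c_1,1/2)$. Assume that (i) and (ii) in Lemma \ref{lem-budget} hold with $\eps=1/(4m)$.

For (a), consider any alternatives $A_1,\dots,A_t$, not necessarily distinct. By (i), we can apply Proposition \ref{prop-challenger} to $u(A_1),\dots,u(A_t)$ with $b=1+\eps$. We obtain $y$ with $|y|\leq(1-1/m)(1+\eps)\leq 1-\eps$ and
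\[w(y,u(A_j))\geq \frac m2+\frac m{2t}-C_1\sqrt t\geq m-r+1\]
for all $j$. By (ii), some alternative $B$ exceeds $y$ in every coordinate. For each $j$, at least $m-r+1\geq 1$ voters then prefer $B$ to $A_j$. So $B\notin\{A_1,\dots,A_t\}$, and this set is not $r$-dominating.

For (b), note first that $t>t_0$, since otherwise $r\leq m/2-m+\sqrt t/2\leq 0$. Take $U$ from Proposition \ref{prop-construction}. By (ii), for each $u\in U$ there is an alternative $A_u$ which exceeds $u$ in every coordinate. Let $B$ be any alternative. By (i), some $u\in U$ satisfies
\[w(u(B),u)\leq \frac m2+\frac{4m}t-c_1\sqrt t\leq m-r.\]
So at least $r$ voters $i$ have $u_i(B)<u_i<u_i(A_u)$. Hence $\{A_u:u\in U\}$ is $r$-dominating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $m=2k-1$ and $r=k=m/2+1/2$. Every positive integer $t\leq(m/(2C_0))^{2/3}$ satisfies $m/(2t)\geq C_0\sqrt t$. So Theorem \ref{thm-margin}(a) gives $\gamma\geq (m/(2C_0))^{2/3}$ with high probability.

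Now let $t=\lceil(2C_0m/c_0)^{2/3}\rceil$. If $t\leq m$, then $c_0\sqrt t-C_0m/t\geq C_0m/t\geq 1$, and Theorem \ref{thm-margin}(b) gives $\gamma\leq t$ with high probability. The condition $t\leq m$ fails for only finitely many $k$. For these, the bound $\gamma=O(k\ln k)$ from \cite{alon} suffices after increasing $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-pair}]
Fix $\eps>0$ with $(1-\eps)(1+\frac1{k(k-1)})>1+\eps$, and assume that (i) and (ii) in Lemma \ref{lem-budget} hold. Split the voters into a set $I$ of size $k$ and a set $J$ of size $k-1$. By (ii), there is an alternative $A'$ with $u_i(A')>(1-\eps)/(k-1)$ for all $i\in J$. Also by (ii), there are alternatives $A$ with $u_i(A)>(1-\eps)/k$ for all $i\in I$. Among these, choose one that maximizes $\sum_{i\in I}u_i(A)$.

Suppose that $k$ voters prefer some $B$ to both $A$ and $A'$. By the choice of $A$, these voters do not form the set $I$, so at least one of them lies in $J$. Then $|u(B)|>(1-\eps)\left(\frac{k-1}k+\frac1{k-1}\right)>1+\eps$, which contradicts (i).
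\end{proof}

\section{Dominating sets for a large number of voters}
\label{sect-many-voters}

In this section we prove Theorem \ref{thm-many-voters}. We use a standard description of the limit $k\to\infty$, see for example \cite{mossel}. For one voter, record the comparison of $A$ with $B$ by a sign $\pm1$. These signs have mean $0$ and variance $1$. The comparisons of $A$ with two different alternatives have covariance $1/3$, and comparisons of disjoint pairs are independent. The same covariances belong to the variables $(X_A-X_B+Z_{AB})/\sqrt3$, where the $X_A$ and the $Z_{AB}=-Z_{BA}$ are independent standard normal variables, one for each alternative and each unordered pair. By the central limit theorem, for fixed $n$ the majority relation converges in distribution to the relation
\[A\text{ beats }B\quad\Longleftrightarrow\quad X_A-X_B+Z_{AB}>0.\]
So it suffices to study $\gamma$ in this model as $n\to\infty$.

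Put $a=\sqrt{2\ln n}$ and $\psi(z)=-\ln\Phi(-z)$. The function $\psi$ is increasing, with $\psi(0)=\ln 2$. The ratio $z/\psi(z)$ tends to $0$ as $z\to 0$ and as $z\to\infty$, so it attains a maximum $\rho$ at some $z^*>0$. Note that $\kappa\sqrt{\ln n}=\rho a$. Since $n\Phi(-a)\to0$, with high probability $X_A\leq a$ for all $A$. For fixed $z>0$, the number of alternatives with $X_A\geq a-z$ is binomial with mean $n\Phi(z-a)=e^{az+o(a)}$. So this number is $e^{az+o(a)}$ with high probability.

\begin{proof}[Proof of Theorem \ref{thm-many-voters}]
Fix $0<\eps<1$. For the lower bound, let $t=\lfloor(1-\eps)\rho a\rfloor$. Condition on values $X_A$ which are all at most $a$, and of which at least $2e^{(1-\eps/2)z^*a}$ are at least $a-z^*$. Consider a set $D$ of size $t$. Each $B\notin D$ with $X_B\geq a-z^*$ beats all members of $D$ with probability at least
\[\Phi(-z^*)^t=e^{-t\psi(z^*)}\geq e^{-(1-\eps)z^*a},\]
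and these events are independent for different $B$. For large $n$ there are at least $e^{(1-\eps/2)z^*a}$ such alternatives $B$. Hence $D$ is dominating with probability at most $\exp(-e^{\eps z^*a/2})$. There are at most $n^t=\exp(O(a^3))$ sets $D$, so $\gamma>t$ with high probability.

For the upper bound, let $t=\lceil(1+\eps)\rho a\rceil$ and $\eta=\eps\rho/2$. Let $D$ consist of the $t$ alternatives with the largest values $X_A$. With high probability all of these values are at least $a-\eta$. Condition on values for which this is the case, let $B\notin D$, and put $z_B=\max(0,a-\eta-X_B)$. Then $X_A-X_B\geq z_B$ for all $A\in D$. So $B$ beats all members of $D$ with probability at most $e^{-t\psi(z_B)}$. As $\rho\psi(z)\geq z$ and $\psi(z)\geq\ln2$ for $z\geq 0$, we have
\[t\psi(z_B)\geq az_B+\eps\rho a\ln2\geq a(a-\eta-X_B)+\eps\rho a\ln 2.\]
We now sum over $B$ and take the expectation, using $\EE[e^{aX_B}]=e^{a^2/2}=n$. The probability that $D$ is not dominating is at most
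\[o(1)+n\cdot e^{-a^2+a\eta}\cdot e^{a^2/2}\cdot 2^{-\eps\rho a}=o(1)+e^{\eps\rho a/2}\cdot 2^{-\eps\rho a}=o(1).\]
Hence $\gamma\leq t$ with high probability.
\end{proof}

\section{Proofs of the two propositions}
\label{sect-technical}

\subsection{Proof of Proposition \ref{prop-challenger}}

We first find a fractional challenger by duality, as in \cite{lin}. There it is rounded independently for each voter. We instead use the bit-by-bit rounding of Lov\'asz, Spencer and Vesztergombi \cite{lsv}, together with Spencer's theorem \cite{spencer}. The latter states that there is an absolute constant $K$ such that for any $v_1,\dots,v_N\in[-1,1]^N$ there are signs $\sigma_1,\dots,\sigma_N\in\{\pm1\}$ with $\|\sigma_1v_1+\dots+\sigma_Nv_N\|_\infty\leq K\sqrt N$.

\begin{proof}[Proof of Proposition \ref{prop-challenger}]
Consider the $t\times t$ matrix with entries $M_{\ell j}=w(u^\ell,u^j)$. We have $M_{jj}=m$ and $M_{\ell j}+M_{j\ell}\geq m$. So every probability vector $q$ satisfies
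\[\max_\ell (Mq)_\ell\geq q^{T}Mq\geq \frac m2+\frac m2\sum_j q_j^2\geq \frac m2+\frac m{2t}.\]
By the minimax theorem, there is a probability vector $p$ with $\sum_\ell p_\ell M_{\ell j}\geq m/2+m/(2t)$ for all $j$.

Call a non-negative $m\times t$ matrix $z$ with all row sums equal to $1$ a \emph{fractional challenger}, and define
\[\operatorname{cost}(z)=\sum_{i,\ell}z_{i\ell}\,u^\ell_i\qquad\text{and}\qquad W_j(z)=\sum_{i,\ell}z_{i\ell}\cdot\mathbf 1[u_i^\ell\geq u_i^j].\]
The choice $z_{i\ell}=p_\ell$ has cost at most $b$ and satisfies $W_j(z)\geq m/2+m/(2t)$ for all $j$. The fractional challengers with the same cost and the same values $W_1,\dots,W_t$ form a polytope, which is defined by non-negativity and $m+t+1$ linear equations. Replace $z$ by a vertex of this polytope. Then $z$ has at most $m+t+1$ non-zero entries. Every row has at least one, so the rows with more than one non-zero entry contain at most $2t+2$ non-zero entries in total. From now on we only change these entries.

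Choose $L$ with $2^L\geq 2t+2$. Round the entries down to multiples of $2^{-L}$. In each row $i$, add the removed mass to the position $\ell$ in the original support of the row for which $u_i^\ell$ is smallest. This does not increase the cost, and it changes each $W_j$ by at most $1$.

Now let $h=L,L-1,\dots,1$ in turn, and assume that all entries are multiples of $2^{-h}$. In each row an even number of entries are odd multiples of $2^{-h}$, and we split these into pairs. There are at most $t+1$ pairs in total. Within each pair we move mass $2^{-h}$ from one entry to the other, in a direction given by a sign. Afterwards all entries are non-negative multiples of $2^{-(h-1)}$. The vector $(W_1,\dots,W_t)$ changes by $2^{-h}$ times a signed sum of at most $t+1$ vectors in $\{-1,0,1\}^t$. By Spencer's theorem, we can choose the signs so that each $W_j$ changes by at most $2^{-h}K\sqrt{t+1}$. Reversing all signs preserves this bound and negates the change in cost. So we may also assume that the cost does not increase.

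In the end, each row $i$ has a single entry $z_{i\ell}=1$, and we put $y_i=u_i^\ell$. Then $|y|\leq b$, and for all $j$ we have
\[w(y,u^j)=W_j(z)\geq \frac m2+\frac m{2t}-1-K\sqrt{t+1}.\]
Finally, replace a largest coordinate of $y$ by $0$. This gives $|y|\leq(1-1/m)\cdot b$ and decreases each $w(y,u^j)$ by at most $1$. So the proposition holds with $C_1=2+\sqrt2K$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-construction}}

We rescale so that the vectors have coordinate sum roughly $m/2$. If a coordinate is uniformly distributed on $[0,1]$ over the shortlist, then a challenger who spends $a\leq 1$ on it wins it against a fraction $a$ of the list. So the number of wins equals the amount spent, on average. On a set of special coordinates, our vectors will be slightly cheaper than uniform. A challenger can profit from this only by spending amounts for which the number of wins fluctuates from one vector to the next. We arrange the vectors in pairs that agree outside the special coordinates. The challenger has to defeat both vectors of each pair, and so the fluctuations cost more than the profit.

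The special coordinates come in blocks of four. For $0<\delta\leq 1/2$, define a random \emph{block} $\xi\in[0,1]^4$ as follows.
\begin{itemize}
\item With probability $1-\delta$, the block is \emph{ordinary}. Split the four coordinates into two pairs uniformly at random. Give one pair the values $V,1-V$ and the other the values $V',1-V'$, where $V$ and $V'$ are independent and uniform in $[0,1]$. Here $|\xi|=2$.
\item With probability $\delta$, the block is \emph{cheap}. It is then a uniformly random permutation of $(\frac18,\frac18,\frac58,\frac58)$. Here $|\xi|=3/2$.
\end{itemize}

\begin{lemma}\label{lem-block}
For every $y\in\R^4$ we have $\EE[w(y,\xi)]\leq|y|+72\delta\cdot\Var(w(y,\xi))$.
\end{lemma}

\begin{proof}
We may assume that $y\in[0,1]^4$, since lowering a larger coordinate to $1$ does not change $w(y,\xi)$. Write $\|a\|$ for the distance from $a$ to the nearest integer, and put $\Sigma=\sum_{i<j}\|y_i+y_j\|$.

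Each coordinate of a cheap block has distribution function $F$, where $F=0$ on $[0,\frac18)$, $F=\frac12$ on $[\frac18,\frac58)$ and $F=1$ on $[\frac58,1]$. We claim that $F(a)-a\leq\frac32\|2a\|$ for $a\in[0,1]$. For $a\in[\frac18,\frac14]$ this says $\frac12-a\leq 3a$, and for $a\in[\frac14,\frac12]$ it says $\frac12-a\leq\frac32(1-2a)$. For $a\in[\frac58,1]$, both sides take the same values as at $a-\frac12$. In all other cases the left-hand side is at most $0$.

For distinct $i,j,\ell$ we have $2y_i=(y_i+y_j)+(y_i+y_\ell)-(y_j+y_\ell)$, and therefore $\|2y_i\|\leq\Sigma$. As the coordinates of an ordinary block are uniform, we get
\begin{equation}\label{eq-mean}
\EE[w(y,\xi)]-|y|=\delta\sum_{i=1}^4(F(y_i)-y_i)\leq 6\delta\Sigma.
\end{equation}

In an ordinary block in which $i$ and $j$ are paired, this pair contributes $\mathbf 1[V\leq y_i]+\mathbf 1[1-V\leq y_j]$ to $w(y,\xi)$. Up to an additive constant, this is a Bernoulli variable whose parameter is the fractional part of $y_i+y_j$. So its variance is at least $\|y_i+y_j\|/2$. The two pairs contribute independently, and each of the six pairs occurs with probability $1/3$. Conditioning on the type of the block and on the pairing gives
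\[\Var(w(y,\xi))\geq(1-\delta)\cdot\frac13\cdot\frac\Sigma2\geq\frac{\Sigma}{12}.\]
Together with (\ref{eq-mean}), this proves the lemma.
\end{proof}

Now let $N\geq 1$ and $\delta=1/(500\sqrt N)$. Let $\zeta,\zeta'\in[0,1]^{4N}$ be independent, each consisting of $N$ independent blocks.

\begin{lemma}\label{lem-minimum}
For every $y\in\R^{4N}$ we have $\EE[\min(w(y,\zeta),w(y,\zeta'))]\leq|y|$.
\end{lemma}

\begin{proof}
Let $v=\Var(w(y,\zeta))$. This is the sum of the variances of the $N$ blocks, so $v\leq 4N$. Summing Lemma \ref{lem-block} over the blocks gives $\EE[w(y,\zeta)]\leq|y|+72\delta v$. If $v=0$ we are done, so assume $v>0$.

The difference $Z=w(y,\zeta)-w(y,\zeta')$ is a sum of $N$ independent symmetric variables with values in $[-4,4]$, and $\EE[Z^2]=2v\leq 8N$. Hence
\[\EE[Z^4]\leq 16\EE[Z^2]+3\EE[Z^2]^2\leq 40N\cdot\EE[Z^2].\]
By H\"older's inequality, $\EE|Z|\geq\EE[Z^2]^{3/2}/\EE[Z^4]^{1/2}\geq 2v/\sqrt{40N}$. Therefore
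\[\EE[\min(w(y,\zeta),w(y,\zeta'))]=\EE[w(y,\zeta)]-\tfrac12\EE|Z|\leq|y|+v\left(72\delta-\frac1{\sqrt{40N}}\right)\leq|y|.\qedhere\]
\end{proof}

Next we replace the expectation by an average over only $O(N)$ pairs. A union bound over $y$ would lose a logarithmic factor. We avoid this by using two standard facts, see \cite[Lemmas 26.2 and 26.9]{ssbd}. In both, $\sigma_1,\dots,\sigma_s$ are independent uniformly random signs.
\begin{itemize}
\item \emph{Symmetrization.} For independent identically distributed $\omega_1,\dots,\omega_s$ and a uniformly bounded family of functions $f$,
\[\EE\sup_f\sum_{j}\big(f(\omega_j)-\EE[f(\omega_j)]\big)\leq 2\EE\sup_f\sum_j\sigma_jf(\omega_j).\]
\item \emph{Contraction.} For a bounded set $T\subseteq\mathbb R^s$, we have $\EE\sup_{a\in T}\sum_j\sigma_j|a_j|\leq\EE\sup_{a\in T}\sum_j\sigma_ja_j$.
\end{itemize}

\begin{lemma}\label{lem-sample}
There is an absolute constant $N_0$ such that for all $N\geq N_0$ and $s=10^{11}N$ the following holds. There are vectors $\zeta^1,\zeta'^1,\dots,\zeta^s,\zeta'^s\in[0,1]^{4N}$, each with coordinate sum at most $2N-\sqrt N/2000$, such that
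\[\frac1s\sum_{j=1}^s\min\big(w(y,\zeta^j),w(y,\zeta'^j)\big)\leq|y|+\frac{\sqrt N}{4000}\qquad\text{for all }y\in\R^{4N}.\]
\end{lemma}

\begin{proof}
Let the $2s$ vectors be independent copies of $\zeta$. The number of cheap blocks in $\zeta$ is binomial with mean $\sqrt N/500$. By the Chernoff bound, it is at least $\sqrt N/1000$ except with probability at most $e^{-\sqrt N/4000}$. Each cheap block saves $1/2$. So for large $N$, all $2s$ coordinate sums are as required with probability greater than $1/2$.

Write $X_j(y)=w(y,\zeta^j)$ and $X'_j(y)=w(y,\zeta'^j)$, and let
\[\Delta=\sup_{y}\frac1s\sum_{j=1}^s\Big(\min(X_j(y),X_j'(y))-\EE[\min(X_j(y),X'_j(y))]\Big).\]
By right-continuity, the supremum may be taken over rational $y$. Taking $y=(1,\dots,1)$ shows that $\Delta\geq 0$. Let $R=\EE\sup_y\sum_j\sigma_jX_j(y)$. We use symmetrization, the identity $2\min(X,X')=X+X'-|X-X'|$, the symmetry of the signs, and contraction. This gives
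\[s\cdot\EE[\Delta]\leq\EE\sup_y\sum_j\sigma_j\big(X_j(y)+X_j'(y)\big)+\EE\sup_y\sum_j\sigma_j\big(X_j(y)-X_j'(y)\big)\leq 4R.\]
Furthermore,
\[R=\sum_{i=1}^{4N}\EE\sup_{y_i\geq 0}\sum_{j=1}^s\sigma_j\cdot\mathbf 1[\zeta^j_i\leq y_i].\]
Fix $i$, condition on the vectors, and order the indices $j$ by increasing $\zeta_i^j$. The inner sums are then partial sums of a simple random walk with $s$ steps. By Doob's inequality, their maximum has expectation at most $2\sqrt s$. Hence $R\leq 8N\sqrt s$ and $\EE[\Delta]\leq 32N/\sqrt s$.

By Markov's inequality, with probability at least $1/2$ we have $\Delta\leq 64N/\sqrt s\leq\sqrt N/4000$. So there is an outcome satisfying both this bound and the condition on the coordinate sums. By Lemma \ref{lem-minimum}, this outcome is as desired.
\end{proof}

It remains to fill in the other coordinates. We use evenly spaced values, in the spirit of the cyclic construction in \cite{lin}.

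\begin{proof}[Proof of Proposition \ref{prop-construction}]
Let $t_0=2\cdot10^{11}N_0$, and for $t_0\leq t\leq m$ put $N=\lfloor t/(2\cdot10^{11})\rfloor$ and $s=10^{11}N$. Then $N\geq N_0$, $t/4\leq s\leq t/2$ and $4N\leq m$. On the last $4N$ coordinates we use the vectors from Lemma \ref{lem-sample}.

Split the first $m-4N$ coordinates into pairs, with at most one left over. For $j\in[s]$, let $v^j\in\R^{m-4N}$ take the values $j/s$ and $(s+1-j)/s$ on each pair, and the value $1$ on the leftover coordinate. Then
\[|v^j|\leq\frac{m-4N}2+\frac m{2s}+\frac12.\]
For each coordinate $i$ and each $a\geq0$, the fraction of indices $j$ with $v_i^j\leq a$ is at most $a$. Hence
\begin{equation}\label{eq-bulk}
\frac1s\sum_{j=1}^sw(y',v^j)\leq|y'|\qquad\text{for all }y'\in\R^{m-4N}.
\end{equation}

Let $U_0$ consist of the at most $2s\leq t$ vectors $(v^j,\zeta^j)$ and $(v^j,\zeta'^j)$ for $j\in[s]$. Each of them has coordinate sum at most
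\[b=\frac m2+\frac m{2s}+\frac12-\frac{\sqrt N}{2000}.\]
Consider any $y=(y',y'')\in\R^{m-4N}\times\R^{4N}$ with $|y|\leq b+1$. By (\ref{eq-bulk}) and Lemma \ref{lem-sample},
\begin{align*}
\min_{u\in U_0}w(y,u)&\leq\frac1s\sum_{j=1}^s\Big(w(y',v^j)+\min\big(w(y'',\zeta^j),w(y'',\zeta'^j)\big)\Big)\\
&\leq|y|+\frac{\sqrt N}{4000}\leq\frac m2+\frac m{2s}+\frac32-\frac{\sqrt N}{4000}\leq\frac m2+\frac{4m}t-c_1\sqrt t.
\end{align*}
In the last step we used $s\geq t/4$, $t\leq m$ and $N\geq t/(4\cdot10^{11})$, and we put $c_1=1/(8000\cdot 10^{11/2})$.

Finally, let $U$ be obtained from $U_0$ by dividing all vectors by $b+1/2$. Since $0<b\leq m+1/2$, we have $2b+1\leq 4m$, and so
\[\frac b{b+1/2}\leq1-\frac1{4m}\qquad\text{and}\qquad\frac{b+1}{b+1/2}\geq1+\frac1{4m}.\]
As $w$ is unchanged when both arguments are scaled by the same factor, $U$ has the required properties.
\end{proof}

\end{document}
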